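# A direct proof of the Wang–Wang normality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Wang and Y. Wang proved that a complete conformal metric on $\mathbb R^n$, $n$ even, is normal if it has finite total $Q$-curvature and the negative part of its scalar curvature lies in $L^{n/2}$. For $n\ge4$ we prove this in about a page, by testing each of the two curvature equations once. The proof needs no estimate on the logarithmic potential, no mean value expansion, no induction and no Liouville theorem. We also give a short proof of the case $n=2$, which is a theorem of Huber.

## 1. Introduction

Let $n\ge2$ be even, let $u\in C^\infty(\mathbb R^n)$, and let $g=e^{2u}|dx|^2$. Derivatives, norms and the balls $B_r=\{|x|<r\}$ are Euclidean. Put
$$
P=(-\Delta)^{n/2},\qquad f=Pu,\qquad \Gamma(y)=\frac1{\gamma_n}\log\frac1{|y|},\qquad \gamma_n=2^{n-1}\big(\tfrac n2-1\big)!\,\pi^{n/2}.
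$$
Then $\Gamma$ is the fundamental solution: $P\Gamma=\delta_0$ in the sense of distributions [ACL].

The $Q$-curvature is given by $f=2Q_ge^{nu}$. Some authors omit the factor 2, so we work with $f$. Finite total $Q$-curvature means $f\in L^1(\mathbb R^n)$. The metric is then called *normal* if $u-v$ is constant, where
$$
v(x)=\frac1{\gamma_n}\int_{\mathbb R^n}\log\frac{|y|}{|x-y|}\,f(y)\,dy .
$$
This is the definition in [WW], whose constant $c_n$ equals $\gamma_n/2$. We write $R_g^-=\max(-R_g,0)$ for the negative part of the scalar curvature.

**Theorem** ([WW, Theorem 1.1]). *Let $n$ be even, and let $g=e^{2u}|dx|^2$ be a complete metric on $\mathbb R^n$ with*
$$
\int_{\mathbb R^n}|Q_g|\,dv_g<\infty,\qquad \int_{\mathbb R^n}(R_g^-)^{n/2}\,dv_g<\infty .
$$
*Then $g$ is normal.*

### Previous results

Normal metrics go back to Finn [Fin] and Huber [Hu1, Hu2], and the case $n=2$ is due to Huber. Chang, Qing and Yang [CQY] proved normality for $n=4$ when $R_g\ge0$ near infinity. The later proofs closest to ours all study the polyharmonic function $h=u-v$.

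- **Wang and Wang [WW]** first estimate averages of $\Delta v$ and $|\nabla v|^2$. They derive higher-order mean value expansions for $\Delta h$ and $\partial_ih$, lower the order of polyharmonicity by induction, and apply Liouville's theorem twice. Their argument requires $n\ge4$.
- **Li [Li, §4]** obtained the sharp criterion by similar principles. For $n\ge4$ and $f\in L^1$, the metric is normal if and only if $\int_{B_r}R_g^-e^{2u}\,dx=o(r^n)$.
- **Li, Wei and Xu [LWX, §3]** give the shortest earlier argument I know, but only when $R_g\ge0$ outside a compact set. They bound the spherical means of $u^+$, bound $u$ from below by the maximum principle, invoke a growth estimate for $v$, and apply a polyharmonic Liouville theorem proved by induction. Their lower bound uses the pointwise sign of $R_g$.

### What is new

The contribution of this paper is the proof. It rests on the mean oscillation
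$$
\omega(r)=\inf_{c\in\mathbb R}\ r^{-n}\int_{B_r}|u-c|\,dy
$$
and, for $n\ge4$, has two steps.

1. Testing $Pu=f$ against a truncated fundamental solution gives $|u(x)-u(0)-v(x)|\le C|x|\,(\|f\|_{L^1}+\omega(r))/r$.
2. Testing the scalar curvature equation against the square of a cutoff shows that $\omega$ is bounded.

Letting $r\to\infty$ finishes the proof. Beyond $P\Gamma=\delta_0$ and the formula for $R_g$, we use only integration by parts and the Hölder and Poincaré inequalities. We never differentiate $v$ or estimate its growth, and we use no property of polyharmonic functions.

The saving comes from using the term $|\nabla u|^2$ in the scalar curvature equation at the start. It absorbs the term $\Delta u$, so the two need not be compared later through mean value expansions.

Sections 2 and 3 prove the theorem for $n\ge4$, without using completeness. Section 4 proves the case $n=2$ from the same first step. Section 5 shows that the argument also gives the sufficiency of Li's criterion, and that for $n\ge4$ only one of $Q_g^+$, $Q_g^-$ need be assumed integrable.

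The individual devices are classical. Truncating a fundamental solution is the usual parametrix construction. Step 2 is Moser's logarithmic energy estimate [Mo] for $e^{(n-2)u/2}$, which has been used under $L^{n/2}$ curvature bounds to study compactness of conformal metrics; see [ACT] and [DLX, Lemma 4.1]. The bound on the area element in Section 4 is the standard one behind the area estimates of Fiala [Fia] and Hartman [Ha]. To my knowledge, they have not previously been combined to prove normality.

## 2. Small oscillation implies normality

**Lemma 1.** *Let $n\ge2$ be even, $u\in C^\infty(\mathbb R^n)$ and $f=Pu\in L^1$. For every $x\in\mathbb R^n$ and $r>2|x|$,*
$$
|u(x)-u(0)-v(x)|\le C(n)\,\frac{|x|}{r}\,\big(\|f\|_{L^1}+\omega(r)\big).\tag{1}
$$
*In particular, $g$ is normal if $\liminf_{r\to\infty}\omega(r)/r=0$.*

*Proof.* Replacing $u(y)$ by $u(ry)-c$ replaces $f(y)$ by $r^nf(ry)$ and $v(y)$ by $v(ry)$, and it preserves $\|f\|_{L^1}$. So it suffices to prove (1) for $r=1$ and $|x|<\frac12$, with $\int_{B_1}|u|$ in place of $\omega(1)$.

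Fix $H\in C^\infty(\mathbb R^n)$ with $H=\Gamma$ on $\{|y|\ge\frac12\}$, and put $k=PH$. Then $k$ is smooth and vanishes outside $B_{1/2}$. Both $H$ and $k$ have bounded gradient on $\mathbb R^n$.

The function $\Gamma-H$ is integrable and compactly supported, and
$$
P(\Gamma-H)=\delta_0-k .
$$
Since the supports are compact, we may test this identity against the smooth function $u(x+\cdot)$. This gives
$$
u(x)=\int(\Gamma-H)(y-x)\,f(y)\,dy+\int k(y-x)\,u(y)\,dy .
$$
Subtract the same formula at $x=0$. Since $\Gamma(y-x)-\Gamma(y)$ is exactly the kernel defining $v(x)$,
$$
u(x)-u(0)-v(x)=\int\big[H(y)-H(y-x)\big]f(y)\,dy+\int\big[k(y-x)-k(y)\big]u(y)\,dy .
$$
Both brackets are at most $C(n)|x|$ in absolute value, and the second vanishes outside $B_1$. This proves (1). It also shows that all the integrals, including the one defining $v(x)$, converge absolutely. ∎

## 3. Proof of the theorem for $n\ge4$

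Put $V=R_g^-e^{2u}$, so that $\int V^{n/2}\,dx=\int(R_g^-)^{n/2}\,dv_g$.

**Lemma 2.** *Let $n\ge4$ and $u\in C^\infty(\mathbb R^n)$. For every $r>0$, with constants depending only on $n$,*
$$
\omega(r)^2\le C+C\,r^{2-n}\int_{B_{2r}}V\,dx\le C+C'\,\|V\|_{L^{n/2}} .\tag{2}
$$

*Proof.* The scalar curvature equation is
$$
-\Delta u-\frac{n-2}{2}|\nabla u|^2=\frac{R_ge^{2u}}{2(n-1)} .
$$
Since $\frac{n-2}2\ge1$, it implies
$$
|\nabla u|^2\le-\Delta u+V .
$$
Choose $\eta\in C_c^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$. Multiply by $\eta^2$ and integrate by parts:
$$
\int\eta^2|\nabla u|^2\le2\int\eta\,\nabla\eta\cdot\nabla u+\int\eta^2V
\le\frac12\int\eta^2|\nabla u|^2+2\int|\nabla\eta|^2+\int\eta^2V .
$$
Hence
$$
\int_{B_r}|\nabla u|^2\le Cr^{n-2}+2\int_{B_{2r}}V .
$$
The Cauchy–Schwarz and Poincaré inequalities give $\omega(r)^2\le Cr^{2-n}\int_{B_r}|\nabla u|^2$, which proves the first inequality in (2). The second is Hölder's inequality, because $|B_{2r}|^{1-2/n}=Cr^{n-2}$. ∎

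Under the hypotheses of the theorem, $f\in L^1$ and $V\in L^{n/2}$. By (2), $\omega$ is bounded. Fix $x$ and let $r\to\infty$ in (1). We obtain $u(x)=u(0)+v(x)$, so $g$ is normal. ∎

## 4. Proof of the theorem for $n=2$

Here $f=-\Delta u=Ke^{2u}$, where $K$ is the Gauss curvature. There is no gradient term, and completeness is essential: $u=x_1$ gives a flat metric that is not normal. By Lemma 1, it suffices to show that
$$
r^{-2}\int_{B_r}|u|\,dx\le C\sqrt r\qquad(r\ge1).\tag{3}
$$
In this section, constants may depend on $g$ but not on $r$.

Let $d(x)$ be the $g$-distance from $0$ to $x$. It is locally Lipschitz, and $|\nabla d|=e^u$ almost everywhere.

We use geodesic polar coordinates $(t,\theta)$ about $0$; see [Ch, Chapter III]. Let $\ell(\theta)\in(0,\infty]$ be the distance to the cut point in direction $\theta$. Since $g$ is complete, the region $0<t<\ell(\theta)$ parametrizes the plane up to a null set. In this region
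$$
d=t,\qquad g=dt^2+J^2d\theta^2,\qquad J>0,\qquad J_{tt}=-KJ,
$$
with initial values $J(0,\theta)=0$ and $J_t(0,\theta)=1$.

**Step 1: a function of finite energy.** Integrating the equation for $J$ gives
$$
J_t\le m(\theta):=1+\int_0^{\ell(\theta)}K^-J\,dt .
$$
Thus $J\le t\,m(\theta)$, and $\int_0^{2\pi}m\,d\theta=2\pi+\int K^-\,dv_g<\infty$.

Set $w=(\log(e+d))^{1/3}\ge1$. The Dirichlet integral is conformally invariant in dimension two, so
$$
\int_{\mathbb R^2}|\nabla w|^2\,dx\le\int_0^{2\pi}m\,d\theta\int_0^\infty\frac{t\,dt}{9(e+t)^2(\log(e+t))^{4/3}}<\infty .\tag{4}
$$

**Step 2: growth of $w$.** Let $a_r$ be the mean of $w$ over $B_r$. By the planar Sobolev–Poincaré inequality and (4),
$$
\Big(r^{-2}\int_{B_r}|w-a_r|^{12}\Big)^{1/12}\le C\|\nabla w\|_{L^2(B_r)}\le C .\tag{5}
$$
For $r\ge1$, restricting the integral to $B_1$ gives $\|w-a_r\|_{L^{12}(B_1)}\le Cr^{1/6}$, and hence $a_r\le Cr^{1/6}$. Using (5) again, with Hölder's inequality,
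$$
r^{-2}\int_{B_r}w^3\le Ca_r^3+Cr^{-2}\int_{B_r}|w-a_r|^3\le C\sqrt r .\tag{6}
$$

**Step 3: growth of $u$.** Since $d=e^{w^3}-e$, we have $e^u=|\nabla d|=3w^2e^{w^3}|\nabla w|$ almost everywhere. Taking logarithms and using $w\ge1$,
$$
u=w^3+\log(3w^2)+\log|\nabla w|\le4w^3+|\nabla w|^2 .
$$
By (4) and (6), $r^{-2}\int_{B_r}u^+\le C\sqrt r$.

Finally, let $\bar u(s)$ be the mean of $u$ over $\partial B_s$. The divergence theorem gives $2\pi s\,\bar u'(s)=-\int_{B_s}f$, which is bounded. Hence $|\bar u(s)|\le C\log(e+s)$, and so
$$
\Big|r^{-2}\int_{B_r}u\Big|\le C\log(e+r).
$$
Since $|u|=2u^+-u$, estimate (3) follows. The theorem is now proved in every even dimension. ∎

## 5. Two consequences of the proof

The first is the sufficiency part of Li's criterion, with the hypothesis needed only along a sequence of radii.

**Corollary 3.** *Let $n\ge4$ be even, and let $g=e^{2u}|dx|^2$ have finite total $Q$-curvature. If*
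$$
\liminf_{r\to\infty}\ r^{-n}\int_{B_r}R_g^-e^{2u}\,dx=0,
$$
*then $g$ is normal.*

*Proof.* Dividing the first inequality in (2) by $r^2$ gives $\liminf_{r\to\infty}\omega(r)/r=0$. Apply Lemma 1. ∎

The second weakens the hypothesis on $Q_g$ in the theorem. The case in which $R_g\ge0$ outside a compact set and $Q_g^-$ is integrable is in [LWX, §3].

**Corollary 4.** *Let $n\ge4$ be even, and let $g=e^{2u}|dx|^2$ satisfy $\int(R_g^-)^{n/2}\,dv_g<\infty$. If one of $\int Q_g^+\,dv_g$ and $\int Q_g^-\,dv_g$ is finite, then both are, and $g$ is normal.*

*Proof.* By Lemma 2, $\omega$ is bounded. Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. For every constant $c$, integration by parts gives
$$
\int\zeta(y/r)\,f(y)\,dy=r^{-n}\int(P\zeta)(y/r)\,(u(y)-c)\,dy .
$$
So the left side is at most $C\omega(r)\le C'$ in absolute value. Therefore $\int_{B_{r/2}}f^\pm\le C'+\int f^\mp$ for all $r$. It follows that $f\in L^1$, and Lemma 1 applies. ∎

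## References

[ACT] C. L. Aldana, G. Carron and S. Tapie, *$A_\infty$ weights and compactness of conformal metrics under $L^{n/2}$ curvature bounds*, arXiv:1810.05387.

[ACL] N. Aronszajn, T. M. Creese and L. J. Lipkin, *Polyharmonic Functions*, Oxford University Press, 1983.

[CQY] S.-Y. A. Chang, J. Qing and P. C. Yang, *On the Chern–Gauss–Bonnet integral for conformal metrics on $\mathbb R^4$*, Duke Math. J. 103 (2000), 523–544.

[Ch] I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.

[DLX] C. Dong, Y. Li and K. Xu, *$W^{1,p}$-metrics and conformal metrics with $L^{n/2}$-bounded scalar curvature*, arXiv:1907.12464.

[Fia] F. Fiala, *Le problème des isopérimètres sur les surfaces ouvertes à courbure positive*, Comment. Math. Helv. 13 (1940/41), 293–346.

[Fin] R. Finn, *On a class of conformal metrics, with application to differential geometry in the large*, Comment. Math. Helv. 40 (1965), 1–30.

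[Ha] P. Hartman, *Geodesic parallel coordinates in the large*, Amer. J. Math. 86 (1964), 705–727.

[Hu1] A. Huber, *On subharmonic functions and differential geometry in the large*, Comment. Math. Helv. 32 (1957), 13–72.

[Hu2] A. Huber, *Vollständige konforme Metriken und isolierte Singularitäten subharmonischer Funktionen*, Comment. Math. Helv. 41 (1966/67), 105–136.

[Li] M. Li, *The total Q-curvature, volume entropy and polynomial growth polyharmonic functions*, Adv. Math. 450 (2024), 109768; arXiv:2306.15623.

[LWX] M. Li, J. Wei and X. Xu, *On geometry of $Q_g^{(2k)}$-curvature*, arXiv:2506.20165.

[Mo] J. Moser, *On Harnack's theorem for elliptic differential equations*, Comm. Pure Appl. Math. 14 (1961), 577–591.

[WW] S. Wang and Y. Wang, *Integrability of scalar curvature and normal metric on conformally flat manifolds*, arXiv:1707.04361.
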